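\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathrm E}
\def\P{\mathrm P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\1{\mathbf 1}
\def\phi{\varphi}
\def\lto{\rightsquigarrow}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Projective stochastic equations with strong feedback:\\ Gaussian and non-Gaussian long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grublyt\.e and Surgailis proved that partial sums of the solution of a projective stochastic equation tend to a fractional Brownian motion when the feedback coefficients $\beta_{i,j}$ are asymptotically negligible. We find the covariance asymptotics and the partial sums limit when they are not. The limit is given by a nonlinear stochastic Volterra equation. It is a fractional Brownian motion with a modified variance as long as the feedback between comparable lags is $o((i+j)^{-1/2})$. At this threshold it can lie outside every finite sum of Wiener chaoses. For the two principal classes of projective equations we also prove limit theorems with no decay rate imposed on the feedback, both for nonnegative Lipschitz kernels and for kernels that are smooth at the origin.
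\end{abstract}

\section{Introduction}

Long memory of a stationary sequence $\{X_t,t\in\Z\}$ with finite variance means that its covariances are not absolutely summable. The basic example is the linear process $X_t=\sum_{s\le t}b_{t-s}\zeta_s$ with $b_k\sim\kappa k^{d-1}$, $0<d<1/2$. Here and below the $\zeta_s$ are i.i.d.\ with $\E\zeta_0=0$, $\E\zeta_0^2=1$. Put $S_n=X_1+\dots+X_n$, $H=d+1/2$ and $c_d=B(d,1-2d)$. The linear process satisfies
\begin{equation}\label{lin}
\E X_0X_n\sim\kappa^2c_d\,n^{2d-1},\qquad
n^{-H}S_{[n\tau]}\to_{D[0,1]}\Big(\frac{\kappa^2c_d}{d(1+2d)}\Big)^{1/2}B_H(\tau),
\end{equation}
where $B_H$ is a standard fractional Brownian motion. Its Gaussian behavior does not depend on the regularity of the $b_k$. By Ibragimov's theorem (\cite{IL}, Thm.~18.6.5), $S_n$ is asymptotically normal whenever $\E S_n^2\to\infty$. Davydov \cite{Dav} obtained the invariance principle for regularly varying $\E S_n^2$.

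Grublyt\.e and Surgailis \cite{GS} proposed a nonlinear counterpart of this model, the \emph{projective stochastic equation}
\begin{equation}\label{eq}
X_t=\sum_{s\le t}\zeta_s\,Q\Big(\alpha_{t-s}+\sum_{s<u\le t}\beta_{t-u,u-s}\big(\E_{[u,t]}X_t-\E_{[u+1,t]}X_t\big)\Big).
\end{equation}
Here $\E_{[u,t]}$ is the conditional expectation given $\F_{[u,t]}=\sigma(\zeta_u,\dots,\zeta_t)$, and $Q$ is a measurable kernel with $|Q(x)|\le c_Q|x|$. They single out two classes of coefficients:
\[
\text{(I)}\quad\beta_{i,j}=\beta_{i+j},\qquad\qquad\text{(II)}\quad\beta_{i,j}=\beta_j .
\]
A solution exists if $\alpha,\beta\in\ell^2$ and, in case (II), $c_Q^2\sum_j\beta_j^2<1$. Class (II) contains the volatility of the LARCH model \cite{GRS}. The long memory theorem of \cite{GS} (Thm.~8.1; we use the numbering of the arXiv version) gives \eqref{lin} if their solvability condition holds, $Q$ is Lipschitz, $Q(\alpha_k)\sim\kappa k^{d-1}$, and
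\begin{equation}\label{small}
\bar\beta_k:=\max_{i+j=k}|\beta_{i,j}|=o(k^{d-1}).
\end{equation}
Under \eqref{small} the feedback has no effect on the limit. In class (II), condition \eqref{small} forces $\beta_j\equiv0$, so the theorem applies to none of the nonlinear processes simulated in \cite{GS}, Sec.~6.

We study what happens without \eqref{small}. The results are as follows.
\begin{itemize}
\item[(a)] Theorem \ref{main} gives the covariance asymptotics and the partial sums limit for a class of coefficients much wider than \eqref{small}, with two moments of $\zeta_0$ only. In classes (I) and (II), with regularly varying coefficients and $Q$ having one-sided derivatives at $0$, it covers the whole range of the solvability condition above. No Lipschitz condition is needed there, and the limit is an explicit multiple of $B_H$.
\item[(b)] For general $\beta_{i,j}$, condition \eqref{small} cannot simply be deleted. There are equations satisfying all the other hypotheses of \cite{GS}, and $\bar\beta_k\le\epsilon k^{-1/2}$, whose limit does not have the law of any element of a finite sum of Wiener chaoses (Theorem \ref{nongauss} and Example 3).
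\item[(c)] In classes (I) and (II), and more generally, the theorems of Ibragimov and Davydov hold for nonnegative Lipschitz kernels under a contraction condition alone (Theorem \ref{ibr}). For kernels smooth at $0$, a fractional Brownian limit with index $d+1/2$ holds however slowly the feedback decays, given $4-4d$ moments and the corresponding contraction condition (Theorem \ref{smooth}).
\end{itemize}

The idea behind (a) and (b) is the following. When $t-s$ is large, the coefficient of $\zeta_s$ in \eqref{eq} depends on three asymptotically independent objects: the innovations near $t$, the innovations near $s$, and normalized sums over the interval between them. Summation over $t$ averages out the first. The second changes the noise that drives the limit. The third becomes a stochastic integral and is the only source of non-Gaussian behavior.

Sec.~2 normalizes the equation and proves an approximation principle. Sec.~3 develops the notion of convergence just described. Sec.~4 contains the main theorem, and Sec.~5 applies it to examples. Sec.~6 treats coefficients without a decay rate.

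Finally, we comment on related work. Doukhan et al.~\cite{DGS} studied $X_t=\sum_{s<t}b_{t-s}\zeta_sQ(a+X_s)$. A time-reversed form of their equation appears below as \eqref{local}. Their process is a linear filter of martingale differences, and fractional Brownian limits for linear filters of weakly dependent sequences are proved in \cite{WS}, \cite{DMP}. Equation \eqref{eq} is not given in that form. Non-Gaussian limits for Volterra series of finite order are found in \cite{Sur}, \cite{BT1}, \cite{BT2}, and self-similar processes built from chaos expansions go back to \cite{Dob}. Sec.~3 is modelled on two-scale convergence in homogenization \cite{Ngu}, \cite{All}, and uses the step function approximation of \cite{Sur}. The resampling of one innovation in Sec.~6 is the coupling of \cite{Wu}.

Some questions remain open. We do not treat coefficients violating the contraction condition (C) below, and we prove non-Gaussianity only under sign conditions. When the limit in Theorem \ref{main} vanishes, we find the true limit only in the cases covered by Sec.~6.

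\section{Normalized coefficients and their properties}

We write $\|\cdot\|$ for norms in $L^2$ and $\ell^2$, $x_\pm=\max(\pm x,0)$, and $C,c$ for positive constants. By \cite{GS}, Sec.~4, a solution of \eqref{eq} has the form $X_t=\sum_{s\le t}g_{s,t}\zeta_s$, where
\begin{equation}\label{rec}
g_{s,t}=Q(x_{s,t}),\qquad x_{s,t}=\alpha_{t-s}+\sum_{s<u\le t}\beta_{t-u,u-s}\zeta_ug_{u,t}.
\end{equation}
It exists if and only if $\sum_k\E g_{0,k}^2<\infty$, and is then unique and stationary. Since $g_{u,t}$ is $\F_{[u+1,t]}$-measurable, the $\zeta_ug_{u,t}$ are backward martingale differences in $u$. We use their orthogonality without further comment.

Let $w_k>0$, $k\ge0$, be regularly varying with index $d-1$, $0<d<1/2$, and let $a_n=n^{3/2}w_n$. Put
\begin{equation}\label{norm}
G_{s,t}=\frac{g_{s,t}}{w_{t-s}},\qquad f_k(x)=\frac{Q(\alpha_k+w_kx)}{w_k},\qquad c_{i,j}=\frac{\beta_{i,j}w_i}{w_{i+j}}\quad(i\ge0,\ j\ge1).
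\end{equation}
Then \eqref{rec} reads
\begin{equation}\label{G}
G_{s,t}=f_{t-s}\big((TG)_{s,t}\big),\qquad (TY)_{s,t}:=\sum_{s<u\le t}c_{t-u,u-s}\zeta_uY_{u,t}.
\end{equation}
In Secs.~2--4 we study \eqref{G} for any measurable $f_k$ and real $c_{i,j}$ satisfying the following conditions.
\begin{itemize}
\item[(A)] $|f_k(x)|\le C+L|x|$, and $f_k\to f$ uniformly on compact sets, where $f$ is $L$-Lipschitz.
\item[(B)] There are $\lambda,\mu\in\ell^2$ and $\phi\in L^2(0,1)$ such that
\[
\lim_{k\to\infty}\sum_{i+j=k}(c_{i,j}-\lambda_i-\mu_j-\phi_{k,j})^2=0,\qquad\phi_{k,j}:=k^{1/2}\int_{(j-1)/k}^{j/k}\phi(u)\,du .
\]
\item[(C)] $L\rho<1$, where $\rho^2:=\|\mu\|^2+\|\phi\|^2$.
\end{itemize}
There is no restriction on the size of $\lambda$. The three vectors $(\lambda_{k-j})_j$, $(\mu_j)_j$, $(\phi_{k,j})_j$, $1\le j\le k$, are asymptotically orthogonal. Hence, for each $N\ge0$,
\begin{equation}\label{mass}
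\lim_{k\to\infty}\sum_{i+j=k,\ i\ge N}c_{i,j}^2=\rho^2+\sum_{i\ge N}\lambda_i^2 .
\end{equation}

\begin{definition}
An \emph{array} is a family $Y_{s,t}=y_{t-s}(\zeta_{s+1},\dots,\zeta_t)$, $s\le t$, with measurable $y_k$ and $\sup_k\|Y_{0,k}\|<\infty$. Distances between arrays refer to the seminorm $|Y|_*=\limsup_k\|Y_{0,k}\|$. We put $X^Y_t=\sum_{s\le t}w_{t-s}Y_{s,t}\zeta_s$ and $S_n^Y=\sum_{t=1}^nX_t^Y$.
\end{definition}

\begin{proposition}\label{bounds}
For any arrays $Y,Y'$,
\[
\limsup_n\frac{|\E X_0^YX_n^{Y'}|}{nw_n^2}\le c_d|Y|_*|Y'|_*,\qquad
\limsup_n\frac{\|S_n^Y\|^2}{a_n^2}\le\frac{c_d|Y|_*^2}{d(1+2d)},
\]
and the processes $a_n^{-1}S^Y_{[n\tau]}$ are tight in $D[0,1]$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{cov}
\E X_0^YX_n^{Y'}=\sum_{k\ge0}w_kw_{n+k}\,\E[Y_{-k,0}Y'_{-k,n}].
\end{equation}
By regular variation, $\sum_kw_kw_{n+k}\sim c_dnw_n^2$, and any fixed term is $O(w_n)=o(nw_n^2)$. This gives the first bound, and summing covariances gives the second. By Potter's bounds, $\|S_m^Y\|^2/a_n^2\le C(m/n)^{1+d}$ for $m\le n$. Tightness follows from stationarity and the criterion in \cite{Bil}, Thm.~15.6.
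\end{proof}

\begin{proposition}\label{principle}
Assume (A)--(C). Then $G$ is an array and $|G-f(TG)|_*=0$. Moreover, $G$ belongs to every closed linear space of arrays which is invariant under $T$ and under $Y\mapsto f(Y)$.
\end{proposition}

\begin{proof}
Each $G_{0,k}$ is in $L^2$, by induction. Take $\rho'>\rho$ with $L\rho'<1$. Using \eqref{mass} with a large fixed $N$, we get $\|G_{0,k}\|\le C+L\rho'\max_{i<k}\|G_{0,i}\|$ for all large $k$. So $G$ is an array.

Let $\mathcal C$ be a closed $T$-invariant linear space. We claim that for any array $Y$,
\begin{equation}\label{dist}
\dist(TY,\mathcal C)\le\rho\,\dist(Y,\mathcal C).
\end{equation}
Take $Y'\in\mathcal C$ and put $D^N_{s,t}=(Y_{s,t}-Y'_{s,t})\1(t-s\ge N)$. Being closed, $\mathcal C$ contains all arrays of seminorm zero. So $Y-D^N\in\mathcal C$, and $TY-TD^N\in\mathcal C$. By \eqref{mass}, $\limsup_N|TD^N|_*\le\rho|Y-Y'|_*$, which proves \eqref{dist}.

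Let $\mathcal U$ be the closure of the space of uniformly bounded arrays. It consists of the $Y$ for which $\{Y_{0,k}^2\}$ is uniformly integrable. This space is $T$-invariant. Indeed, for $Y\in\mathcal U$, replace $Y_{u,t}$ in $(TY)_{s,t}$ by its truncation and the factor $\zeta_u$ by its centered truncation. The $L^2$ error is uniformly small. The new sum is bounded in $L^4$ by Burkholder's inequality and \eqref{mass}.

If $|Y|\le M$, then $|G|\le C+LM+L|TG-Y|$. Truncating $G$ at level $C+LM$, we obtain
\[
\dist(G,\mathcal U)\le L\dist(TG,\mathcal U)\le L\rho\dist(G,\mathcal U).
\]
Thus $G$ and $TG$ belong to $\mathcal U$. Together with (A), this gives $|G-f(TG)|_*=0$. Finally, if $\mathcal C$ is also invariant under $f$, then $\dist(G,\mathcal C)=\dist(f(TG),\mathcal C)\le L\rho\dist(G,\mathcal C)$. Hence $G\in\mathcal C$.
\end{proof}

\section{Three-scale convergence}

We first describe the limit space. Let $\zeta'=(\zeta'_i)_{i\ge0}$ and $\zeta''=(\zeta''_j)_{j\ge1}$ be independent sequences of independent copies of $\zeta_0$. They will stand for $(\zeta_{t-i})$ and $(\zeta_{s+j})$. Let $\mathcal H$ be the space of square integrable functions of $\zeta''$. Let $W$ be a cylindrical Brownian motion on $\mathcal H$, independent of $(\zeta',\zeta'')$. That is, $W(I,V)$ is a centered Gaussian family indexed by bounded intervals $I\subset\R$ and by $V\in\mathcal H$, with
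\[
\E W(I,V)W(I',V')=|I\cap I'|\,\E VV'.
\]
Suppose $A_u$ is a function of $\zeta'$, $\zeta''$ and of $W$ on $(u,\infty)$. Regarding $A_u$ as $\mathcal H$-valued, we have the backward It\^o integral $\int\langle A_u,dW_u\rangle$. It does not depend on $\zeta''$, and its second moment is $\int\E A_u^2\,du$. It is determined by $\int_I\langle\eta V,dW_u\rangle=\eta W(I,V)$, for $\eta$ depending on $\zeta'$ and on $W$ to the right of $I$.

Let $\mathcal L$ be the space of square integrable functions $\Gamma$ of $\zeta'$, $\zeta''$ and of $W$ on $(0,1)$. For $s<t$, define $\Gamma_{s,t}$ by substituting
\begin{equation}\label{resc}
(t-s)^{-1/2}W\big(s+(t-s)I,V\big)
\end{equation}
for $W(I,V)$ in $\Gamma$. Write $\bar\Gamma$ for the expectation of $\Gamma$ over $\zeta'$ only, and $\theta$ for the substitution $\zeta''_j\mapsto\zeta''_{j+1}$.

Call a function of a sequence \emph{local} if it is bounded, continuous and depends on finitely many terms. For local $V$ put
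\[
W_n(I,V)=n^{-1/2}\sum_{u\in nI\cap\Z}\zeta_uV(\zeta_{u+1},\zeta_{u+2},\dots).
\]
The summands are orthogonal and finitely dependent. So the finite-dimensional distributions and the covariances of $W_n$ converge to those of $W$.

A \emph{coordinate} is one of the variables $\zeta'_i$, $\zeta''_j$, $W(I,V)$, where $V$ is local and the closure of $I$ lies in $(0,1)$. We call $\Gamma$ \emph{simple} if it is a continuous function, of at most linear growth, of finitely many coordinates. We call $\Gamma$ \emph{elementary} if $\Gamma=UVF$, where $U$ is a local function of $\zeta'$, $V$ is a local function of $\zeta''$, and $F$ is a bounded Lipschitz function of finitely many coordinates $W(I_l,V_l)$. Elementary variables span a dense subspace of $\mathcal L$.

For simple $\Gamma$, define an array $\hat\Gamma$ as follows. For large $k$, obtain $\hat\Gamma_{0,k}$ by substituting $\zeta_{k-i}$, $\zeta_j$, $W_k$ for $\zeta'_i$, $\zeta''_j$, $W$. For the remaining $k$ put $\hat\Gamma_{0,k}=0$. For large $k$ the three groups of substituted coordinates are $\F_{[1,k]}$-measurable and independent. Their squares are uniformly integrable. Therefore $\hat\Gamma_{0,k}\to\Gamma$ in law, and
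\begin{equation}\label{iso}
|\hat\Gamma-\hat\Gamma'|_*=\|\Gamma-\Gamma'\|\qquad\text{for simple }\Gamma,\Gamma'.
\end{equation}

\begin{definition}
An array $Y$ \emph{converges} to $\Gamma\in\mathcal L$, written $Y\lto\Gamma$, if there are simple $\Gamma^m$ with $|Y-\hat\Gamma^m|_*\to0$ and $\|\Gamma-\Gamma^m\|\to0$.
\end{definition}

By \eqref{iso}, the limit is unique, $|Y|_*=\|\Gamma\|$, and convergent arrays form a closed linear space. Also, $Y\lto\Gamma$ implies that $Y_{0,k}\to\Gamma$ in law, and that $f(Y)\lto f(\Gamma)$ for Lipschitz $f$.

For elementary $\Gamma$ and large $t-s$ we have $\hat\Gamma_{s,t}=\hat U_t\hat V_s\hat F_{s,t}$. Here $\hat U_t=U(\zeta_t,\zeta_{t-1},\dots)$, $\hat V_s=V(\zeta_{s+1},\zeta_{s+2},\dots)$, and $\hat F_{s,t}$ is $F_{s,t}$ with $W_1$ in place of $W$. The last definition makes sense for real $s<t$, and $\hat F_{ns,nt}$ is $F_{s,t}$ with $W_n$ in place of $W$. Orthogonality and the Lipschitz property of $F$ give
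\begin{equation}\label{cont}
\|\hat F_{s,t}-\hat F_{s',t'}\|^2\le C\,\frac{1+|s-s'|+|t-t'|}{t-s},\qquad t-s\ge1,\ t'-s'\ge1 .
\end{equation}
The same bound, without the term $1$, holds for $F_{s,t}$ and all $s<t$, $s'<t'$. By density, $(s,t)\mapsto\Gamma_{s,t}$ is $L^2$-continuous for every $\Gamma\in\mathcal L$.

Define
\[
\mathcal T\Gamma=\sum_{j\ge1}\mu_j\zeta''_j\,\theta^j\Gamma+\int_0^1\phi(u)\langle\Gamma_{u,1},dW_u\rangle .
\]
All the terms are orthogonal, so $\|\mathcal T\Gamma\|=\rho\|\Gamma\|$. For an array $Y$, let $\xi(Y)$ be the variable $\sum_{i\ge0}\lambda_i\zeta_{-i}Y_{-i,0}$ with every $\zeta_{-l}$ replaced by $\zeta'_l$.

\begin{proposition}\label{Tconv}
Assume (B). If $Y\lto\Gamma$, then $TY\lto\xi(Y)+\mathcal T\Gamma$.
\end{proposition}

\begin{proof}
Up to an array of seminorm zero, $TY=T_\lambda Y+T_\mu Y+T_\phi Y$, where $c_{i,j}$ is replaced by $\lambda_i$, $\mu_j$ and $\phi_{i+j,j}$ respectively. The variables $(T_\lambda Y)_{-k,0}$ converge in $L^2$ to $\sum_i\lambda_i\zeta_{-i}Y_{-i,0}$. Approximating this sum by local functions gives $T_\lambda Y\lto\xi(Y)$.

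For fixed $i$, both $\mu_{k-i}$ and $\phi_{k,k-i}$ tend to $0$. Hence $|T_\mu Y|_*\le\|\mu\||Y|_*$ and $|T_\phi Y|_*\le\|\phi\||Y|_*$. The two parts of $\mathcal T$ obey the same bounds. By bilinearity and density, we may assume that $Y=\hat\Gamma$ with $\Gamma=UVF$ elementary, that $\mu$ is the $j$th unit vector, and that $\phi=\1_I$ for an interval $I$ with closure in $(0,1)$.

Then $(T_\mu Y)_{0,k}=\zeta_j\hat U_k\hat V_j\hat F_{j,k}$ for large $k$. Both $\hat F_{j,k}$ and $\hat F_{0,k}$ are independent of $\zeta_j$ for large $k$, so by \eqref{cont} we may replace the first by the second. This gives $T_\mu Y\lto\zeta''_jU(\theta^jV)F=\zeta''_j\theta^j\Gamma$.

Next, split $I$ into intervals $J$ of length at most $\delta$, with right endpoints $y_J$. By orthogonality and \eqref{cont}, $(T_\phi Y)_{0,k}$ differs in $L^2$ by $O(\delta^{1/2})+o(1)$ from
\[
\hat U_k\sum_J\hat F_{ky_J,k}\,W_k(J,V).
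\]
This is the array associated with the simple variable $U\sum_JF_{y_J,1}W(J,V)$. The latter is within $O(\delta^{1/2})$ of $\int_I\langle\Gamma_{u,1},dW_u\rangle$ in $L^2$. Let $\delta\to0$.
\end{proof}

For $\Gamma\in\mathcal L$ and $\tau\ge0$ put
\begin{align}
Z(\tau)&=\int_{-\infty}^\tau\Big\langle\int_{s_+}^\tau(t-s)^{d-1}\bar\Gamma_{s,t}\,dt,\ dW_s\Big\rangle,\label{Z}\\
\gamma&=\int_{-\infty}^0(-s)^{d-1}(1-s)^{d-1}\,\E[\bar\Gamma_{s,0}\bar\Gamma_{s,1}]\,ds.\label{gamma}
\end{align}
The family \eqref{resc} has the law of $W$. Hence $Z$ is $H$-self-similar with stationary increments. The It\^o isometry gives $\E Z(\tau)^2=\gamma\tau^{2H}/(d(1+2d))$, so $Z$ has a continuous version.

\begin{proposition}\label{sums}
If $Y\lto\Gamma$, then $\E X_0^YX_n^Y/(nw_n^2)\to\gamma$ and $a_n^{-1}S^Y_{[n\tau]}\to_{D[0,1]}Z(\tau)$.
\end{proposition}

\begin{proof}
Both $\gamma$ and $Z(\tau)\in L^2$ depend continuously on $\Gamma$. By Proposition \ref{bounds}, it is enough to treat covariances and finite-dimensional distributions for $Y=\hat\Gamma$, where $\Gamma$ is a finite sum of elementary variables. Then $Y$ is uniformly bounded.

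Fix $s<0$. The product $Y_{[ns],0}Y_{[ns],n}$ is a finite sum of terms
\[
\hat U_0\cdot\hat U'_n\cdot\big(\hat V_{[ns]}\hat V'_{[ns]}\big)\cdot\big(\hat F_{[ns],0}\hat F'_{[ns],n}\big).
\]
In the sums entering the fourth factor, delete the boundedly many summands that involve an argument of the first three. The error tends to $0$, and the four factors become independent. So the expectation tends to $\E U\,\E U'\,\E[VV']\,\E[F_{s,0}F'_{s,1}]$. Thus $\E Y_{[ns],0}Y_{[ns],n}\to\E\bar\Gamma_{s,0}\bar\Gamma_{s,1}$. The first claim follows from \eqref{cov}, Potter's bounds and dominated convergence.

For a function $K$ on $\R^2$ let $|K|^2=\int(\int|K(s,t)|\,dt)^2ds$. For any weights $k(s,t)$,
\[
\Big\|n^{-3/2}\sum_{s\le t}k(s,t)Y_{s,t}\zeta_s\Big\|\le C\,\big|k(\lceil n\,\cdot\,\rceil,\lceil n\,\cdot\,\rceil)\big|.
\]
Likewise, the integral \eqref{Z} with a general kernel $K$ supported in $\{s<t\}$ has norm at most $C|K|$. The sum $a_n^{-1}S^Y_{[n\tau]}$ has weights $(w_{t-s}/w_n)\1(s\le t,\,1\le t\le n\tau)$. The corresponding step functions converge in the norm $|\cdot|$ to $(t-s)^{d-1}\1(s<t,\,0<t\le\tau)$. To see this, use uniform convergence for $\epsilon\le t-s\le1/\epsilon$, Karamata's theorem for $t-s<\epsilon$, and Potter's bounds for $t-s>1/\epsilon$.

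We may therefore replace the kernel by a linear combination of indicators of bounded rectangles $I\times J$ with $\sup I<\inf J$. Subdivide these so that all sides are at most $\delta$. On each small rectangle, replace $\hat F_{s,t}$ by $\hat F_{ny_I,ny_J}$ and $F_{s,t}$ by $F_{y_I,y_J}$, where $y_I,y_J$ are the right endpoints. Orthogonality in $s$ is preserved, so by \eqref{cont} the total error is $O(\delta^{1/2})+o(1)$. What remains is a finite linear combination of terms
\[
\Big(\frac1n\sum_{t\in nJ}\hat U_t\Big)\hat F_{ny_I,ny_J}W_n(I,V).
\]
By the law of large numbers and $W_n\to W$, these converge jointly in law to the variables $|J|\,(\E U)F_{y_I,y_J}W(I,V)$. These are the corresponding terms for $Z$.
\end{proof}

\section{Long memory}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume (A)--(C). Let $G$ solve \eqref{G}, and put $X_t=\sum_{s\le t}w_{t-s}G_{s,t}\zeta_s$ and $\xi=\xi(G)$.

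(i) The process $\{X_t\}$ is well defined in $L^2$, and $G\lto\Gamma$, where $\Gamma$ is the unique solution in $\mathcal L$ of
\begin{equation}\label{lim}
\Gamma=f\Big(\xi+\sum_{j\ge1}\mu_j\zeta''_j\,\theta^j\Gamma+\int_0^1\phi(u)\langle\Gamma_{u,1},dW_u\rangle\Big).
\end{equation}

(ii) With $Z$ and $\gamma$ as in \eqref{Z} and \eqref{gamma},
\[
\frac{\E X_0X_n}{nw_n^2}\to\gamma,\qquad\frac{S_{[n\tau]}}{n^{3/2}w_n}\to_{D[0,1]}Z(\tau).
\]

(iii) If $\phi=0$, then $\gamma=c_d\,\E\bar\Gamma^2$, and $Z$ has the law of $\big(\gamma/(d(1+2d))\big)^{1/2}B_H$.
\end{theorem}

\begin{proof}
Convergent arrays form a closed linear space. It is invariant under $f$ and, by Proposition \ref{Tconv}, under $T$. By Proposition \ref{principle}, $G\lto\Gamma$ for some $\Gamma$. Then $f(TG)\lto f(\xi+\mathcal T\Gamma)$, and $|G-f(TG)|_*=0$ gives \eqref{lim}. The right side of \eqref{lim} is a contraction of $\mathcal L$ with constant $L\rho$, so the solution is unique. This proves (i), and (ii) follows from Proposition \ref{sums}.

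If $\phi=0$, Picard iteration shows that $\Gamma$ does not depend on $W$. So $\bar\Gamma_{s,t}=\bar\Gamma$ is a fixed element of $\mathcal H$. Then \eqref{Z} is the moving average representation of fractional Brownian motion, driven by the Brownian motion $W(\cdot,\bar\Gamma)$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains Thm.~8.1 of \cite{GS}. Take $w_k=(k+1)^{d-1}$. Under \eqref{small}, $\sum_{i+j=k}c_{i,j}^2\le\|w\|^2\bar\beta_k^2/w_k^2\to0$. Replace $f_k(x)$ by $f_k(\delta_kx)$ and $c_{i,j}$ by $c_{i,j}/\delta_{i+j}$, where $\delta_k\downarrow0$ slowly. This leaves \eqref{G} unchanged, and (A)--(C) now hold with $f\equiv\kappa$ and $\lambda=\mu=\phi=0$. Thus $\Gamma=\kappa$, and we obtain \eqref{lin}. (The constant $B(d,1-d)$ in that theorem should read $B(d,1-2d)$.) For Lipschitz $Q$, Thm.~8.2 of \cite{GS} is the case $f_k=(\alpha_k/w_k)Q$, $c_{i,j}=w_i$.
\end{remark}

\begin{remark}
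The proofs in \cite{GS} approximate $X_t$ by a linear process in the $\zeta_s$. In general this is impossible here, even when $\phi=0$. The projection of $X_t$ on the span of the $\zeta_s$ has coefficients $w_k(\E\Gamma+o(1))$. If $\gamma>0$, it carries only the fraction $(\E\bar\Gamma)^2/\E\bar\Gamma^2$ of the limit variance.
\end{remark}

Under \eqref{norm} and (B), we have $\phi=0$ if and only if
\[
\sum_{i+j=k,\ \min(i,j)>\epsilon k}\beta_{i,j}^2\to0\qquad\text{for every }\epsilon>0 .
\]
This holds when $\beta_{i,j}=o((i+j)^{-1/2})$ for comparable $i$ and $j$. The next theorem shows that, under sign conditions, $\phi=0$ is also necessary for a Gaussian limit.

\begin{theorem}\label{nongauss}
Assume (A)--(C). Suppose that $\phi$ does not change sign, and that $f(x)\ge c_0+c_1x$ for all $x$, with $c_0>0$ and $c_1\ne0$. Then $Z$ is Gaussian if and only if $\phi=0$. If $\phi\ne0$, then for every $N$,
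\begin{equation}\label{growth}
\lim_{p\to\infty}p^{-N/2}\|Z(1)\|_p=\infty .
\end{equation}
In particular, $Z(1)$ does not have the law of any element of a finite sum of Wiener chaoses.
\end{theorem}

\begin{proof}
By hypercontractivity, variables in the first $N$ chaoses have $L^p$ norms $O(p^{N/2})$. So it suffices to prove \eqref{growth}, in which infinite norms are allowed. Replacing $W$ by $-W$ if necessary, assume $c_1\phi\ge0$.

Choose $\eta\in(0,1)$ such that $\phi$ is not a.e.\ zero on $(0,1-\eta)$. Fix $\ell>\eta^{-N}$ and let $I=(-\ell,0]$. For $r>0$ put $D=\exp\{rW(I,1)-r^2\ell/2\}$. The backward It\^o representation of $D$ and the isometry give
\begin{equation}\label{gir}
\E\Big[D\int\langle A_u,dW_u\rangle\Big]=r\int_I\E[DA_u]\,du .
\end{equation}
For $s\in I$ and $t\in(0,1]$ let $m_t(s)=\E[D\Gamma_{s,t}]$. This function is bounded by $\|D\|\|\Gamma\|$. Make the substitution \eqref{resc} in \eqref{lim}, use the lower bound on $f$, multiply by $D$ and take expectations. The terms containing $\xi$ and $\zeta''_j$ vanish. By \eqref{gir},
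\[
m_t\ge c_0+rK_tm_t,\qquad(K_th)(s):=\frac{c_1}{\sqrt{t-s}}\int_s^0\phi\Big(\frac{u-s}{t-s}\Big)h(u)\,du .
\]
The operator $K_t$ preserves positivity, and $|K_th(s)|^2\le c_1^2\|\phi\|^2\int_s^0h^2$. Hence $\|K_t^kh\|_\infty^2\le C^k\|h\|_\infty^2/k!$. Iterating the inequality, we get
\[
m_t\ge c_0\sum_{k\ge0}r^kK_t^k1\ge c_0r^NK_t^N1 .
\]
If $(u-s)/(t-s)<1-\eta$, then $t-u>\eta(t-s)$. It follows by induction that $(K_t^N1)(s)>0$ whenever $t-s>\eta^{-N}$. Applying \eqref{gir} to \eqref{Z},
\[
\E[DZ(1)]=r\int_I\int_0^1(t-s)^{d-1}m_t(s)\,dt\,ds\ge c\,r^{N+1},
\]
with $c>0$ independent of $r$. By H\"older's inequality, the left side is at most $\|Z(1)\|_p\exp\{r^2\ell/(2(p-1))\}$. Taking $r=(p-1)^{1/2}$ proves \eqref{growth}.
\end{proof}

\section{Examples}

In this section we consider \eqref{eq} with $\alpha_k/w_k\to a\in\R$, and assume that $Q$ has one-sided derivatives at $0$. Put $q(x)=Q'(0+)x_+-Q'(0-)x_-$. Then (A) holds with $f(x)=q(a+x)$ and $L=c_Q$. The kernel need not be continuous away from $0$.

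\medskip
\noindent\emph{1. Class (I).} Let $\beta_{i,j}=\beta_{i+j}$ and $\beta_k/w_k\to b\in\R$. Then $c_{i,j}=(\beta_{i+j}/w_{i+j})w_i$. So (B) and (C) hold with $\lambda_i=bw_i$ and $\mu=\phi=0$, and $\xi$ has the law of $bX_0$. Theorem \ref{main} (iii) applies for all $a,b$, with
\[
\gamma=c_d\,\big(\E q(a+bX_0)\big)^2 .
\]

\medskip
\noindent\emph{2. Class (II).} Let $\beta_{i,j}=\beta_j$, $\beta_k/w_k\to b\in\R$ and $c_Q\|\beta\|<1$. The last inequality is the solvability condition of \cite{GS}, Prop.~4.4. Let $h^\pm\in\mathcal H$ be the unique solutions of
\begin{equation}\label{local}
h^\pm=q\Big(\pm1+\sum_{j\ge1}\beta_j\zeta''_j\,\theta^jh^\pm\Big),
\end{equation}
and put $m_\pm=\E(a+bX_0)_\pm$.

\begin{corollary}\label{II}
In this setting Theorem \ref{main} (iii) applies, with
\[
\gamma=c_d\,\E(m_+h^++m_-h^-)^2 .
\]
We have $\gamma=0$ if and only if either $q(a+bX_0)=0$ a.s., or $q$ is linear and $a=0$. In particular, $\gamma>0$ whenever $q(a)\ne0$.
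\end{corollary}

\begin{proof}
Let $i+j=k$. For $i\le k/2$ we have $|c_{i,j}|\le Cw_i$, and $c_{i,k-i}\to bw_i$ for fixed $i$. For $j<k/2$ we have $|c_{i,j}|\le C|\beta_j|$, and $c_{k-j,j}\to\beta_j$ for fixed $j$. By dominated convergence, (B) holds with $\lambda_i=bw_i$, $\mu=\beta$ and $\phi=0$. Since $q$ is positively homogeneous, $\Gamma=(a+\xi)_+h^++(a+\xi)_-h^-$ solves \eqref{lim}. This gives the formula for $\gamma$.

Put $h_1=m_+h^+$ and $h_2=m_-h^-$. They solve \eqref{local} with $\pm1$ replaced by $m_+$ and $-m_-$. So $h_1=h_2=0$ is equivalent to $q(m_+)=q(-m_-)=0$, that is, to $q(a+bX_0)=0$ a.s. If $q$ is linear, then $h_1+h_2=ah^+$ and the criterion is clear. It remains to take $q(x)=q_1x+q_2|x|$ with $q_2\ne0$, assume $h_2=-h_1$, and show that $h_1=0$. If $b=0$, this follows from $m_+m_-=0$.

Let $b\ne0$, and put $R_j=\sum_{i\ge j}\beta_i\zeta''_i\theta^ih_1$. Adding the equations for $h_1$ and $h_2$ gives
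\[
|m_++R_1|+|m_-+R_1|=-q_1a/q_2\quad\text{a.s.}
\]
The left side is at least $|m_+-m_-|=|a|$. If it equals $|a|$, then $R_1$ lies between $-m_+$ and $-m_-$. Since $\E R_1=0$, this forces $R_1=0$, and so $h_1=0$.

Otherwise $|q_1|>|q_2|$, and $R_1$ takes at most two values, both different from $-m_+$. Then $h_1=q(m_++R_1)\ne0$ a.s. Suppose that $R_j$ is supported by two points at distance $\Delta$, and that $\beta_j\ne0$. Given $(\zeta''_i)_{i>j}$, the variable $R_j$ is an injective function of $\zeta''_j$. So $\zeta_0$ takes two values, with probabilities $p$ and $1-p$, say. The conditional mean $R_{j+1}$ is then supported by two points at distance $|1-2p|\Delta$. Since $\beta_j\ne0$ for all large $j$, the quantity $\|R_j\|^2=\|h_1\|^2\sum_{i\ge j}\beta_i^2$ decays geometrically. This contradicts $\beta_i\sim bw_i$.
\end{proof}

If $Q$ is differentiable at $0$, the formula becomes $\gamma=c_da^2Q'(0)^2/(1-Q'(0)^2\|\beta\|^2)$. If $Q$ has a corner at $0$, the feedback alone can create long memory: $\gamma>0$ when $b\ne0$ and $Q(\alpha_0)\ne0$, even if $\alpha_k=0$ for all $k\ge1$. The corollary covers all the long memory processes simulated in \cite{GS}, whose kernels are $x$, $x_+$ and $\min(x,2-x)_+$.

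\medskip
\noindent\emph{3. Critical feedback.} Let $Q$ be any of these three kernels, so that $c_Q=1$. Take
\[
\alpha_k=w_k=(k+1)^{d-1},\qquad\beta_{i,j}=b\,(i+j)^{-1/2}\,w_{i+j}/w_i,\qquad0<b<1 .
\]
Then $\bar\beta_k\le bk^{-1/2}$, and (B), (C) hold with $\lambda=\mu=0$ and $\phi\equiv b$. The solvability constant $K_Q$ of \cite{GS} is the variance of the solution with kernel $x$, so it is finite by Theorem \ref{main} (i). Thus all hypotheses of their Thm.~8.1 hold except \eqref{small}. With $B$ the Brownian motion $W(\cdot,1)$ and backward It\^o integrals, the limit is
\[
Z(\tau)=\int_{-\infty}^\tau\Big(\int_{s_+}^\tau(t-s)^{d-1}\Gamma_{s,t}\,dt\Big)dB_s,\qquad
\Gamma_{s,t}=q\Big(1+\frac b{\sqrt{t-s}}\int_s^t\Gamma_{u,t}\,dB_u\Big).
\]
Since $q(1+x)\ge1+x$, Theorem \ref{nongauss} shows that $Z$ is non-Gaussian, however small $b$ is.

\section{Coefficients without a decay rate}

We now drop (A)--(C) and return to \eqref{rec}. Assume that $|Q(x)|\le L|x|$, $\alpha\in\ell^2$, and
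\begin{equation}\label{R}
\lim_{N\to\infty}\sup_i\sum_{j>N}\beta_{i,j}^2=0,\qquad L^2\limsup_{i\to\infty}\sum_{j\ge1}\beta_{i,j}^2<1 .
\end{equation}
In class (I), \eqref{R} says only that $\beta\in\ell^2$. In class (II) it says that $L\|\beta\|<1$. It also follows from \eqref{small}. For $\mathbf j=(j_1,\dots,j_m)$ put
\[
\pi_m(i;\mathbf j)=\beta_{i,j_1}\beta_{i+j_1,j_2}\cdots\beta_{i+j_1+\dots+j_{m-1},j_m},\qquad\pi_0=1 .
\]
The first indices of the factors strictly increase. So the second part of \eqref{R} gives, for some $\vartheta<1$,
\begin{equation}\label{chain}
\sup_iL^m\|\pi_m(i;\cdot)\|\le C\vartheta^m .
\end{equation}
Consequently $\sum_k\E g_{0,k}^2\le L^2\sum_i\alpha_i^2\sum_mL^{2m}\|\pi_m(i;\cdot)\|^2<\infty$, and the solution exists (\cite{GS}, Thm.~4.3 and Rem.~4.5).

For a sequence $e=(e_k)_{k\ge0}$, extended by zero to $k<0$, write
\[
N_n(e)^2=\sum_{s\in\Z}\Big(\sum_{t=1}^ne_{t-s}\Big)^2 .
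\]
We also put $g_{s,t}=0$ for $s>t$, and $\sigma_n=\|S_n\|$.

\begin{theorem}\label{ibr}
Let $Q$ be $L$-Lipschitz with $Q(0)=0$, let $\alpha\in\ell^2$, and assume \eqref{R}. Suppose that the solution of \eqref{eq} is not identically zero. Put $e_k=\E|g_{0,k}|$ and $s_n=N_n(e)$.

(i) We have $\sigma_n=O(s_n)$. For any uniformly bounded real numbers $\psi_{n,t}$, the sums $V_n=s_n^{-1}\sum_{t=1}^n\psi_{n,t}X_t$ satisfy $\E\exp(\mathrm iV_n)-\exp(-\E V_n^2/2)\to0$.

(ii) Suppose that $s_n=O(\sigma_n)$. This holds if $Q\ge0$. It also holds if $Q$ is convex, $Q'(0+)>\max(Q'(0-),0)$ and all $\alpha_k\ge0$. Then $S_n/\sigma_n\to\mathcal N(0,1)$ in law. Moreover, for $1/2<H<1$,
\[
S_{[n\tau]}/\sigma_n\to_{D[0,1]}B_H(\tau)
\]
if and only if $\sigma_n$ is regularly varying with index $H$.
\end{theorem}

\begin{proof}
(i) Put $A_s=\sum_{t=1}^n\psi_{n,t}g_{s,t}$ and $A_s^*=\sum_{t=1}^n|g_{s,t}|$, so that $s_nV_n=\sum_s\zeta_sA_s$. Note that $\sum_s\|A_s^*\|^2<\infty$. Let $A_s^N$ and $A_s^{*N}$ be the conditional expectations of $A_s$ and $A_s^*$ given $\F_{[s+1,s+N]}$.

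\emph{Step 1: localization.} Let
\[
R_{i,j}=\sum_{m\ge1}L^{2m}\sum_{j_1+\dots+j_m=j}\pi_m(i;\mathbf j)^2,\qquad\epsilon_N^2=\sup_i\sum_{j>N}R_{i,j}.
\]
If $j_1+\dots+j_m>N$, then some $j_l>N/m$. So \eqref{R} and \eqref{chain} give $\epsilon_N\to0$.

Replace $\zeta_u$ by an independent copy $\tilde\zeta_u$, and mark the resulting variables with the superscript $(u)$. Only the $g_{s,t}$ with $s<u\le t$ change, and for these
\[
x_{s,t}-x_{s,t}^{(u)}=\beta_{t-u,u-s}(\zeta_u-\tilde\zeta_u)g_{u,t}+\sum_{s<v<u}\beta_{t-v,v-s}\zeta_v\big(g_{v,t}-g_{v,t}^{(u)}\big).
\]
The terms are orthogonal conditionally on $\mathcal G=\sigma(\tilde\zeta_u;\ \zeta_v,v\ge u)$. Using the Lipschitz condition and iterating,
\[
\E\big[(g_{s,t}-g_{s,t}^{(u)})^2\,\big|\,\mathcal G\big]\le R_{t-u,u-s}\,(\zeta_u-\tilde\zeta_u)^2g_{u,t}^2 .
\]
Sum over $s<u-N$, and apply the conditional Minkowski inequality to the sum over $t$. This gives
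\[
\sum_{s<u-N}\E\big[(A_s-A_s^{(u)})^2\,\big|\,\mathcal G\big]\le C\epsilon_N^2(\zeta_u-\tilde\zeta_u)^2(A_u^*)^2 .
\]
The same holds for $A_s^*$, and $A_u^*$ is independent of $(\zeta_u,\tilde\zeta_u)$. The Efron--Stein inequality (\cite{BLM}, Thm.~3.1), applied conditionally on $\F_{[s+1,s+N]}$, states that $\|A_s-A_s^N\|^2\le\frac12\sum_{u>s+N}\|A_s-A_s^{(u)}\|^2$. Therefore
\begin{equation}\label{loc}
\sum_s\big(\|A_s-A_s^N\|^2+\|A_s^*-A_s^{*N}\|^2\big)\le C\epsilon_N^2\sum_s\|A_s^*\|^2,
\end{equation}
with $C$ independent of $n$ and $N$.

\emph{Step 2: domination.} We claim that
\begin{equation}\label{dom}
\E_{[s+1,s+N]}|g_{s,t}|\le C_N\,\Pi_s\sum_{j=0}^Ne_{t-s-j},\qquad\Pi_s:=\prod_{j=1}^N(1+|\zeta_{s+j}|).
\end{equation}
This is trivial for $N=0$. For $N\ge1$, let $z$ be $x_{s,t}$ with the terms $u\le s+N$ deleted. Then $z$ is independent of $\F_{[s+1,s+N]}$, and
\[
|g_{s,t}-Q(z)|\le C\sum_{j=1}^N|\zeta_{s+j}||g_{s+j,t}| .
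\]
Hence $\E|Q(z)|\le C\sum_{j=0}^Ne_{t-s-j}$, and
\[
\E_{[s+1,s+N]}|g_{s,t}|\le\E|Q(z)|+C\sum_{j=1}^N|\zeta_{s+j}|\,\E_{[s+j+1,s+N]}|g_{s+j,t}| .
\]
So \eqref{dom} follows by induction on $N$.

Let $M_s=\E A_s^*$, so that $\sum_sM_s^2=s_n^2$. By \eqref{dom}, both $|A_s^N|$ and $A_s^{*N}$ are at most $C_N\Pi_s\sum_{j=0}^NM_{s+j}$. Using \eqref{loc} with one large fixed $N$, we get $\sum_s\|A_s^*\|^2\le Cs_n^2$. In particular $\sigma_n=O(s_n)$. Using \eqref{loc} again, for every $N$,
\begin{equation}\label{app}
\Big\|V_n-\sum_s\eta_s\Big\|\le C\epsilon_N,\qquad\eta_s:=s_n^{-1}\zeta_sA_s^N .
\end{equation}

\emph{Step 3: normal approximation.} As in Ibragimov's theorem, $\max_sM_s=o(s_n)$. Indeed, $|M_s-M_{s+1}|\le2\max_ke_k$ implies $\max_sM_s^3\le Cs_n^2$, while $s_n^2\ge n\|e\|^2\to\infty$.

Fix $N$. The $\eta_s$ are $N$-dependent backward martingale differences. They satisfy $|\eta_s|\le m_{n,s}|\zeta_s|\Pi_s$, with numbers $m_{n,s}$ such that $\sum_sm_{n,s}^2=O(1)$ and $\max_sm_{n,s}\to0$. Since $\zeta_0\Pi_0\in L^2$, the Lindeberg condition holds. Also, $\sum_s(\eta_s^2-\E\eta_s^2)\to0$ in $L^1$. To see this, restrict the $s$th term to $\{|\zeta_s|\Pi_s\le K\}$. The restricted sum has variance $O(K^4\sum_sm_{n,s}^4)\to0$, and the rest is uniformly small in $L^1$ for large $K$.

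The martingale central limit theorem (\cite{HH}, Thm.~3.2) now gives $\sum_s\eta_s\to\mathcal N(0,v)$ along any subsequence on which $\sum_s\E\eta_s^2\to v$. Letting $N\to\infty$ in \eqref{app} proves (i).

(ii) We have $\sigma_n^2\ge\sum_s(\sum_{t=1}^n\E g_{s,t})^2$. So $s_n=O(\sigma_n)$ whenever $e_k\le C\,\E g_{0,k}$ for all $k$. This is clear if $Q\ge0$. In the convex case, $Q(x)\ge q_1x+q_2|x|$ for some $q_1\ge0$, $q_2>0$, and so $\E g_{0,k}\ge q_2\E|x_{0,k}|\ge q_2e_k/L$.

If $s_n=O(\sigma_n)$, then (i) also holds with the normalization $\sigma_n$. This gives the central limit theorem. If $\sigma_n$ is regularly varying with index $H$, the covariances of $S_{[n\tau]}/\sigma_n$ converge to those of $B_H$, by stationarity. Then (i) gives convergence of finite-dimensional distributions, and tightness follows as in Proposition \ref{bounds}. Conversely, the invariance principle and the central limit theorem together imply $\sigma_{[n\tau]}/\sigma_n\to\tau^H$.
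\end{proof}

\begin{remark}
Example 3 with $Q(x)=x_+$ shows that the first part of \eqref{R} cannot be omitted. Neither can the condition $s_n=O(\sigma_n)$. In class (I), take $Q(x)=x$, $\alpha_k=\beta_k=(-1)^k(k+1)^{-7/10}$ and Gaussian $\zeta_s$. Then $1+X_t=\prod_{k\ge0}(1+\alpha_k\zeta_{t-k})$. Expand the product. The linear term contributes $O(n)$ to $\sigma_n^2$, because the signs alternate. The terms of order three and higher have total covariance $O(n^{-6/5})$ at lag $n$, so they also contribute $O(n)$. The quadratic term is the off-diagonal form with coefficients $|\alpha_k\alpha_l|$ in the i.i.d.\ variables $(-1)^s\zeta_s$. Hence $\sigma_n^2\sim cn^{6/5}$, and the limit is the Rosenblatt process, by \cite{Sur}.
\end{remark}

The sufficient conditions in Theorem \ref{ibr} (ii) exclude kernels with a nonzero derivative at $0$. For such kernels, Examples 1 and 2 give a zero limit when the feedback decays more slowly than $\alpha_k$. The last theorem deals with this case.

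\begin{theorem}\label{smooth}
Let $0<d<1/2$, $H=d+1/2$ and $p=4-4d$. Suppose that
\[
|Q(x)|\le L|x|,\qquad|Q(x)-q_1x|\le C|x|^{2-2d},\qquad q_1\alpha_k\sim\kappa k^{d-1},\quad\kappa\ne0 .
\]
Suppose that the rows $\beta_{i,\cdot}$ belong to $\ell^2$ and converge in $\ell^2$ to some $\mu$ as $i\to\infty$. Finally, let $\|\zeta_0\|_p<\infty$ and $(p-1)L^2\|\zeta_0\|_p^2\|\mu\|^2<1$. Then
\[
\sigma_n^2\sim\sigma^2n^{2H},\qquad n^{-H}S_{[n\tau]}\to_{D[0,1]}\sigma B_H(\tau),\qquad\sigma^2:=\frac{\kappa^2c_d}{d(1+2d)(1-q_1^2\|\mu\|^2)} .
\]
\end{theorem}

In class (I) we have $\mu=0$, so every $\beta\in\ell^2$ is allowed. In class (II), $\mu=\beta$.

\begin{proof}
The hypotheses imply \eqref{R} and $|q_1|\le L$. We use the inequality $\|U+V\|_p^2\le\|U\|_p^2+(p-1)\|V\|_p^2$, valid when $\E[V|U]=0$ and $p\ge2$ \cite{Rio}. For $v_k=\|x_{0,k}\|_p^2$ it gives
\[
v_k\le\alpha_k^2+(p-1)L^2\|\zeta_0\|_p^2\sum_{i<k}\beta_{i,k-i}^2v_i .
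\]
Sum over $k\le n$, and absorb finitely many rows into a constant. This shows that $\sum_kv_k<\infty$. Put $r_{s,t}=g_{s,t}-q_1x_{s,t}$ and $\delta_k=\|r_{0,k}\|$. Then $\delta_k\le Cv_k^{1-d}$, so $\delta\in\ell^{1/(1-d)}$. By Young's convolution inequality, $N_n(\delta)\le n^H\|\delta\|_{1/(1-d)}$. For finitely supported sequences $N_n$ is $O(n^{1/2})$. Applying Young's inequality to the tail of $\delta$, we conclude that $N_n(\delta)=o(n^H)$.

Now iterate the identity $g_{s,t}=q_1\alpha_{t-s}+r_{s,t}+q_1\sum_u\beta_{t-u,u-s}\zeta_ug_{u,t}$. With $\zeta_{s,\mathbf j}=\zeta_s\zeta_{s-j_1}\cdots\zeta_{s-j_1-\dots-j_m}$, we obtain
\[
X_t=\sum_{m\ge0}q_1^m\sum_{s\le t}\sum_{\mathbf j}(q_1\alpha_{t-s}+r_{s,t})\,\pi_m(t-s;\mathbf j)\,\zeta_{s,\mathbf j}.
\]
For fixed $m$, terms with different $(s,\mathbf j)$ are orthogonal, also when they come from different $t$. This is seen by integrating out the innovations from the smallest index upwards, since $r_{s,t}$ is $\F_{[s+1,t]}$-measurable. By \eqref{chain}, the series converges in $L^2$.

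Let $X_t^*$ be the same series with $r_{s,t}$ deleted and $\pi_m(t-s;\mathbf j)$ replaced by $\mu^{\otimes m}(\mathbf j)=\mu_{j_1}\cdots\mu_{j_m}$. Let $S_n^*$ be its partial sums. Orthogonality and Minkowski's inequality give
\[
\|S_n-S_n^*\|\le\sum_{m\ge0}N_n(\epsilon^{(m)}),\qquad
\epsilon_k^{(m)}:=C\vartheta^m\delta_k+|q_1|^{m+1}|\alpha_k|\,\|\pi_m(k;\cdot)-\mu^{\otimes m}\| .
\]
For fixed $m$, the last norm tends to $0$ as $k\to\infty$, as one sees by replacing one factor at a time. So $N_n(\epsilon^{(m)})=o(n^H)$. Also $N_n(\epsilon^{(m)})\le C\vartheta^mn^H$. Hence $\|S_n-S_n^*\|=o(n^H)$.

Finally, $X_t^*=\sum_{s\le t}q_1\alpha_{t-s}\eta_s$, where $\eta_s=\sum_mq_1^m\sum_{\mathbf j}\mu^{\otimes m}(\mathbf j)\zeta_{s,\mathbf j}$. This is a LARCH sequence: a stationary ergodic martingale difference sequence, with variance $1/(1-q_1^2\|\mu\|^2)$. Thus $\|S_n^*\|^2\sim\sigma^2n^{2H}$. The normalized partial sums of $\eta_s$ converge to Brownian motion (\cite{Bil}, Thm.~23.1). Approximating the weights by step functions, as in Proposition \ref{sums}, we get convergence of the finite-dimensional distributions of $n^{-H}S^*_{[n\tau]}$ to those of $\sigma B_H$. Both conclusions carry over to $S_n$, and tightness follows from $\sigma_n^2=O(n^{2H})$.
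\end{proof}

\begin{remark}
Neither of the exponents $2-2d$ and $4-4d$ can be lowered without losing the variance asymptotics. In class (II), take $\alpha_k=(k+1)^{d-1}$ and $\beta_j=bj^{-\nu}$, with $b>0$ small and $\nu>1/2$ close to $1/2$. Let $\zeta_0$ be symmetric, and let $Q(x)=x+r(x)$, where $r(x)=\min(|x|^\omega,|x|)$, $\omega>1$. Apply Theorem \ref{main} with $w_k=(k+1)^{-\nu}$. It shows that $k^\nu g_{0,k}$ converges in law to $\xi h^+$, which is not a.s.\ zero. Since $r(y+z)+r(y-z)\ge r(z)$,
\[
\E\big[g_{s,t}\,\big|\,|\zeta_{s+1}|\big]\ge\tfrac12\,\E\big[r(\beta_1\zeta_{s+1}g_{s+1,t})\,\big|\,|\zeta_{s+1}|\big]\ge c\,r(n^{-\nu}\zeta_{s+1})
\]
for $-2n\le s\le-n$, $1\le t\le n$ and large $n$. Therefore $\sigma_n^2\ge cn^3\,\E r(n^{-\nu}\zeta_0)^2$.

If $\zeta_0=\pm1$ and $\omega<2-2d$, the lower bound is $cn^{3-2\nu\omega}$. If $\omega=2$ and $\P(|\zeta_0|>x)\sim cx^{-p'}$ with $2<p'<4-4d$, it is at least $cn^{3-\nu p'}$. In both cases $\sigma_n^2/n^{2H}\to\infty$ when $\nu$ is close enough to $1/2$.
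\end{remark}

\end{document}
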